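\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathrm E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp fading memory and consistent learning of time series using Loewner equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete Loewner evolution converts a time series into a driving force. Learning methods have been built on the premise that this force is stationary, mixing and Gaussian, and that it retains all information in the series. In this study, we determine what holds for the actual nonlinear algorithm. For every bounded series, of any amplitude, the response of the force to a perturbation made $m$ steps earlier is $O(m^{-5/2})$, and the force approaches a time-invariant function of the past at rate $1/n$. Both exponents are optimal. Stationarity, decay of correlations and a central limit theorem follow for weakly dependent inputs. The force is not Gaussian in general. For weak signals it is an explicit linear filter of the input, and is Gaussian only if the input is. After a change in its normalization, we obtain an exact likelihood and a regression method whose prediction error approaches the smallest possible value for every bounded stationary ergodic series. The main tool is a contraction property of the linearized zipper algorithm.
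\end{abstract}

\section{Introduction}
A common view of learning in neural systems is that a fixed nonlinear medium encodes the history of a signal, and that only a simple readout is trained \cite{maass}. The medium must keep different histories apart. It must also have fading memory \cite{boyd}, so that the relation learned by the readout does not change with time. Shibasaki \cite{source} proposed a conformal encoder: the graph of the series is treated as a curve in the upper half-plane, and the zipper algorithm \cite{kennedy,mr} converts it into the Loewner driving force. He suggested a Gaussian process (GP) regression and a fluctuation-dissipation relation (FDR) based on this force, and tested them on a neuron model.

The support for these methods has been incomplete. Nearly Gaussian statistics were found numerically in Refs.~\cite{chaos,neuron}, and a transfer operator argument for mixing was given in Ref.~\cite{ptep}. Theorem~1 of Ref.~\cite{source} asserts convergence to an invariant density at an unspecified rate, and normality is then inferred from the central limit theorem (CLT). Later studies take mixing or normality as known \cite{gle,turb}. On the mathematical side, stability estimates are available for the map from driving data to conformal maps \cite{lv}. There are also formulas for the variation of the driving function under a prescribed deformation of a curve \cite{sw,hj}. These do not give the memory of the zipper algorithm. Moving one data point moves every slit that is constructed afterwards, and this feedback must be controlled over an unbounded number of steps.

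In this paper, we show that the feedback is a contraction, with a constant $1/(2\pi)$ that does not depend on the data. This leads to the optimal memory exponent at every amplitude and, to our knowledge, the first prediction guarantee for learning with the Loewner equation. In Sec.~2, we define the encoder and the learning problem. In Sec.~3.1, we derive the exact likelihood. Sec.~3.2 contains the main results on response and stationarity, and Sec.~3.3 treats Gaussianity and regression. In Sec.~4, the results are applied to the leaky integrate-and-fire model. Secs.~5 and 6 give the discussion and conclusions. The theorems are proved in Appendices A--D.

\section{Model}
\subsection{Loewner Equation, Driving Force, and Code}
The chordal Loewner equation in the upper half-plane $\HH$ is $\partial_sg_s=2/(g_s-U_s)$. A constant driving function $U_s$ produces a vertical slit. Given a real series $x_1,x_2,\ldots$ and a time step $\tau>0$, put $z_0=0$ and $z_n=x_n+in\tau$. The vertical slit zipper algorithm starts from $G_0(z)=z$ and sets
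\begin{equation}\label{zip}
w_n=a_n+ib_n=G_{n-1}(z_n),\qquad h_n(w)=\sqrt{(w-a_n)^2+b_n^2},\qquad G_n=h_n\circ G_{n-1}.
\end{equation}
Complex square roots are taken in $\HH$. The map $G_n$ is conformal from $\HH\setminus K_n$ onto $\HH$, where the hull $K_n$ is a union of $n$ slits and need not be a curve. The increments of the driving function and of the Loewner time are $\Delta U_n=a_n$ and $\Delta s_n=b_n^2/4$. We write $U_n=a_1+\cdots+a_n$. The Loewner driving force of Ref.~\cite{source} is
\begin{equation}
\eta_n=\frac{\Delta U_n}{\sqrt{\Delta s_n}}=\frac{2a_n}{b_n}.
\end{equation}
We also normalize by the previous slit height, with $b_0=\tau$:
\begin{equation}
\omega_n=\frac{w_n}{b_{n-1}},\qquad \theta_n=2\Re\omega_n=\frac{2a_n}{b_{n-1}}.
\end{equation}
We call $Y_n=(\eta_n,\omega_n)$ the Loewner code. It depends only on $x_1/\tau,\ldots,x_n/\tau$.

When the inputs involved satisfy $|x_j|\le M$, we put $L=1+M/\tau$. The notation $f\lesssim g$ means $f\le CL^Cg$ with an absolute constant $C$. We write $\|\cdot\|_\alpha$ for the $L^\alpha$ norm of a random variable.

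\subsection{Regression and Learning}
The task is to predict $x_{n+1}$ from the code observed up to time $n$. For a stationary series $(x_n)_{n\in\mathbb Z}$, the smallest possible mean square error is
\begin{equation}
e_*=\E\big(x_1-\E[x_1\mid x_0,x_{-1},\ldots]\big)^2 .
\end{equation}
Let $\Phi_n$ be the vector of all monomials of degree at most $d$ in the real and imaginary parts of $\omega_{n-d+1},\ldots,\omega_n$. We use the predictor
\begin{equation}\label{pred}
\hat x_{n+1}=\Phi_n^{\mathsf T}\Big(\mathrm{Id}+\sum_{j=d}^{n}\Phi_j\Phi_j^{\mathsf T}\Big)^{-1}\sum_{j=d}^{n-1}x_{j+1}\Phi_j .
\end{equation}
Without the term $j=n$ in the matrix, this is the posterior mean of GP regression with kernel $\Phi^{\mathsf T}\Phi'$ and unit noise. The extra term is the modification of Vovk, Azoury and Warmuth \cite[Sec.~11.8]{cbl}.

\section{Results}
\subsection{Exact Likelihood using Loewner Equation}
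The first result needs no assumption on the series.

\begin{theorem}\label{t1}
The algorithm in Eq.~\eqref{zip} is well defined for every real series.

(i) The map $(x_1,\ldots,x_N)\mapsto(\theta_1,\ldots,\theta_N)$ is a triangular diffeomorphism of $\mathbb R^N$, with
\[
J_n:=\frac{\partial\theta_n}{\partial x_n}=\frac{2\Re G_{n-1}'(z_n)}{b_{n-1}}\ge\frac1{b_{n-1}} .
\]
The map $(x_1,x_2,x_3)\mapsto(\eta_1,\eta_2,\eta_3)$ is not injective.

(ii) With the slope $p_n=\Re(z_n-z_{n-1})/\tau$,
\begin{equation}\label{slope}
|\eta_n-2p_n|\le2\sqrt{1+p_n^2}.
\end{equation}
\end{theorem}

Thus the variable in one-to-one correspondence with a finite record is $\theta$. Any density $\rho_\theta$, for example a GP, gives a normalized likelihood $\rho_x$ by a change of variables, as in a normalizing flow \cite{flow}:
\begin{equation}
-\ln\rho_x(x_1,\ldots,x_N)=-\ln\rho_\theta(\theta_1,\ldots,\theta_N)-\sum_{n=1}^N\ln J_n .
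\end{equation}
The first term on the right plays the role of the Loewner entropy. This identity replaces Eqs.~(18)--(20) of Ref.~\cite{source}, which rest on an analogy with GP regression. Since $\theta_n$ increases with $x_n$, predictive quantiles of $\theta_n$ give exact predictive quantiles of $x_n$.

Eq.~\eqref{slope} shows that $\eta_n$ is bounded uniformly in $n$ if the series has bounded increments. In that case neither $\eta_n$ nor any limit of it has a nondegenerate Gaussian law, however strongly the input mixes.

\subsection{Response, Stationarity, and Mixing}
The main result bounds the response of the code to a perturbation of the series.

\begin{theorem}\label{t2}
If $|x_j|\le M$ for $j\le n$, then for all $1\le k\le n$,
\begin{equation}\label{main}
\tau\left|\frac{\partial Y_n}{\partial x_k}\right|\lesssim\frac1{(n-k+1)^{5/2}} .
\end{equation}
The exponent is optimal: at the zero series,
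\[
\lim_{n\to\infty}\tau\frac{\partial\eta_n}{\partial x_{n-m}}=\kappa_m,\qquad \kappa_m\sim\frac{3}{2\pi}m^{-5/2}\quad(m\to\infty),
\]
where
\begin{equation}\label{filter}
\mathcal K(\zeta)=\sum_{m\ge0}\kappa_m\zeta^m=\Big(\sum_{m\ge0}\sqrt{m+1}\,\zeta^m\Big)^{-1}.
\end{equation}
\end{theorem}

No smallness, smoothness or randomness of the series is assumed. In particular, the codes of two bounded series that agree during the last $m$ steps differ by $O(m^{-3/2})$, uniformly in $n$.

To state the statistical consequences, we use the dependence measure of Wu \cite{wu}. If a process is a function of an i.i.d.\ sequence $(\xi_n)$, a prime denotes the process obtained by replacing $\xi_0$ with an independent copy.

\begin{theorem}\label{t3}
There is a measurable function $F$, depending only on $\tau$, such that $Y_n^*=(\eta_n^*,\omega_n^*)=F(x_n,x_{n-1},\ldots)$ has the following properties. Here $Y_n$ is still computed from $x_1,\ldots,x_n$ alone.

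(i) For every two-sided sequence with $|x_j|\le M$, we have $|Y_n-Y_n^*|\lesssim1/n$. This rate is optimal.

(ii) If $(x_n)$ is stationary with all moments finite, then $\|Y_n-Y_n^*\|_\alpha=O(n^{-1+\varepsilon})$ for all $\alpha<\infty$ and $\varepsilon>0$. If it is also ergodic, the empirical distribution of $Y_1,\ldots,Y_N$ converges weakly to the law of $Y_0^*$, almost surely.

(iii) Suppose in addition that $x_n=X(\xi_n,\xi_{n-1},\ldots)$ and $\|x_m-x_m'\|_4=O(m^{-5/2})$. Then for every real Lipschitz function $f$,
\[
\operatorname{Cov}\big(f(Y_0^*),f(Y_m^*)\big)=O(m^{-5/2+\varepsilon}),
\]
with $\varepsilon=0$ for bounded input. Moreover, $N^{-1/2}\sum_{n=1}^N\big(f(Y_n)-\E f(Y_0^*)\big)$ converges in law to a centred normal variable, whose variance is the sum of these covariances over $m\in\mathbb Z$.
\end{theorem}

The CLT therefore holds for time averages of the force. It does not make the force itself Gaussian.

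\subsection{Gaussian Process Regression and its Consistency}
The next result identifies a regime in which a GP description of the force is correct, and determines its kernel.

\begin{theorem}\label{t4}
Let $(x_n)$ be stationary and ergodic with all moments finite, and let $\eta_n^*[\varepsilon x]$ be the stationary force of the series $(\varepsilon x_n)$. As $\varepsilon\to0$,
\begin{equation}\label{weak}
\frac{\eta_n^*[\varepsilon x]}{\varepsilon}\longrightarrow\frac1\tau\sum_{m\ge0}\kappa_mx_{n-m}\qquad\text{in }L^2 .
\end{equation}
The limit is a Gaussian process if and only if $(x_n)$ is one. For nonconstant i.i.d.\ input, its autocovariance $c_m$ satisfies $\sum_{m\ge1}m^3|c_m|=\infty$.
\end{theorem}

Hence the exponential decay of the autocorrelation stated in Appendix~A of Ref.~\cite{source} fails in this limit, even for white noise. At low frequency, $\mathcal K$ is a derivative of order $3/2$. This agrees with the known half-derivative difference in regularity between a curve and its driving function \cite{lt,rw}.

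Prediction requires neither Gaussianity nor a weak signal.

\begin{theorem}\label{t5}
For every bounded stationary ergodic series and every $\tau>0$, the predictor in Eq.~\eqref{pred} satisfies
\begin{equation}
\lim_{d\to\infty}\ \limsup_{N\to\infty}\ \frac1N\sum_{n=d}^{N}(x_{n+1}-\hat x_{n+1})^2=e_*\qquad\text{almost surely.}
\end{equation}
\end{theorem}

\section{Application to Neuronal Dynamics}
\subsection{Driving force of the leaky integrate-and-fire model}
The test series of Ref.~\cite{source} is the Euler scheme
\begin{equation}
\tilde v_n=(1-\tau)v_{n-1}+\tau I_n+\sqrt{2D\tau}\,\xi_n,\qquad v_n=\tilde v_n\,\mathbf 1\{\tilde v_n<v_{th}\}.
\end{equation}
Here $0<\tau<1$, $D>0$, $v_{th}>0$, the $\xi_n$ are independent standard normal variables, and $I_n$ is a deterministic current. We check that Theorem~\ref{t3} applies to the stationary solution when the current is a nonnegative constant.

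Let $Z_n=\sqrt{2D\tau}\sum_{j\ge0}(1-\tau)^j|\xi_{n-j}|$. By induction, every trajectory started from $0$ stays in $[-Z_n,v_{th})$. All of them are reset together at step $n$ if $\sqrt{2D\tau}\,\xi_n\ge v_{th}+Z_{n-1}$. We have
\[
\tau\sum_{n=0}^{m-1}Z_n\le Z_0+\sqrt{2D\tau}\sum_{n=1}^{m-1}|\xi_n| .
\]
Outside an event of exponentially small probability, at least half of these $Z_n$ are therefore below a fixed constant. After each such step, a common reset has conditional probability bounded below. So the probability of no common reset in $m$ steps is exponentially small.

Coupling from the past \cite{pw} now gives a stationary solution $v_n=X(\xi_n,\xi_{n-1},\ldots)$ with all moments finite. The same argument, with $|\xi_0|$ replaced by $\max(|\xi_0|,|\xi_0'|)$, shows that $\Pr(v_m\ne v_m')$ decays exponentially. By H\"older's inequality, so does $\|v_m-v_m'\|_4$.

\subsection{Bound on the $\tau$-dependence of $\sigma(\tau)$}
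Let $\overline{\sigma(\tau)}$ be the average over $n\le N$ of the standard deviation of $\eta_n$. Ref.~\cite{source} found $\overline{\sigma(\tau)}\sim\tau^{-1/2}$ numerically for small $\tau$. We derive an upper bound with this exponent, for $v_0=0$ and any current with $|I_n|\le I$.

Put $c=I^2+2D$, and let $\pi_n$ be the probability of a reset at step $n$. By convexity,
\[
\E v_n^2+v_{th}^2\pi_n\le\E\tilde v_n^2\le(1-\tau)\E v_{n-1}^2+c\tau .
\]
Hence $\E v_n^2\le c$, $v_{th}^2\sum_{n\le N}\pi_n\le cN\tau$, and $\E(\tilde v_n-v_{n-1})^2\le4c\tau$. At a reset, $|v_n-v_{n-1}|\le\max(v_{th},|\tilde v_n-v_{n-1}|)$. It follows that $\sum_{n\le N}\E(v_n-v_{n-1})^2\le5cN\tau$. Eq.~\eqref{slope} gives $\eta_n^2\le16(1+p_n^2)$, so for every $N$,
\begin{equation}\label{sig}
\overline{\sigma(\tau)}\le4\sqrt{1+5(I^2+2D)/\tau}.
\end{equation}

\section{Discussion}
Ref.~\cite{source} compares the zipper algorithm to a neural network whose depth grows with the data, and to an autopoietic system that builds its own boundary. Theorem~\ref{t2} shows that this self-referential construction is stable. Each new slit absorbs a part of an existing perturbation and returns at most the fraction $1/(2\pi)$ of what it absorbs. The remainder moves away from the tip, and this produces the power law. The encoder thus has the fading memory required of a reservoir \cite{maass}, with no parameter to tune. Eq.~\eqref{main} concerns the response of the encoder. It does not establish the FDR proposed in Ref.~\cite{source} for the system that generates the data.

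The results have several limits. The constants are polynomial in $M/\tau$ but have not been optimized, so the bounds need not be numerically useful for very small $\tau$. The covariance bound in Theorem~\ref{t3}(iii) and Eq.~\eqref{sig} are upper bounds only. The mixing statement of Sec.~4.1 does not cover a periodic current. Finally, Theorem~\ref{t5} is asymptotic, and it does not say that the code is learned faster than the raw series.

\section{Conclusions}
We proved that the discrete Loewner evolution of any bounded time series has fading memory with the optimal exponent $5/2$, and that it becomes time invariant at the optimal rate $1/n$. These estimates give the stationarity and decay of correlations on which Loewner-based learning relies. The Gaussian and one-to-one properties of the original force fail in general. Normalizing by the previous slit gives an exact likelihood and an asymptotically optimal predictor without them.

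\appendix
\numberwithin{equation}{section}

\section{Geometry of the Discrete Hull}
In all appendices we scale so that $\tau=1$. We also allow an initial vertical slit of real height $\lambda\ge0$:
\[
T_n=\lambda+n,\qquad z_0=i\lambda,\qquad z_n=x_n+iT_n,\qquad G_0(z)=\sqrt{z^2+\lambda^2}.
\]
The original algorithm has $\lambda=0$, and an integer $\lambda$ corresponds to $\lambda$ leading zeros. All constants are independent of $\lambda$.

Write $z=x+iy$. Let $\phi_n=\Im G_n$, extended by zero outside $\HH\setminus K_n$. It is continuous and subharmonic in $\mathbb C$. Since $G_n(z)=z-U_n+O(1/z)$, we have $\phi_n-\max(y,0)\to0$ at infinity.

The first lemma confines the slits, which are hyperbolic geodesics. Marshall and Rohde \cite{mr} use J\o rgensen's theorem for a similar purpose. We use reflection.

\begin{lemma}\label{box}
The algorithm is well defined, $K_n\subset\{|x|\le M,\ y<T_n\}\cup\{z_n\}$, and $\Re G_n'\ge1/2$ on $\{y>T_n\}$.
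\end{lemma}
\begin{proof}
The inclusion holds for $n=0$. Assume it for $n$. For $c>T_n$, the function
\[
\phi_n(x+iy)-\phi_n(x+i(2c-y))-(y-c)
\]
is superharmonic on $\{y>c\}$, vanishes on $y=c$, and has nonnegative lower limit at infinity. It is therefore nonnegative. Differentiating at $y=c$ gives $\Re G_n'=\partial_y\phi_n\ge1/2$.

For $c>M$, apply the same argument to $\phi_n(x+iy)-\phi_n(2c-x+iy)$ on $\{x>c,\ y>0\}$. This gives $\partial_x\phi_n\ge0$ for $x>M$. Similarly, $\partial_x\phi_n\le0$ for $x<-M$.

The point $z_{n+1}$ lies above $K_n$, so the next step is defined. The new slit is $\gamma(t)=G_n^{-1}(a_{n+1}+it)$ for $0<t\le b_{n+1}$. It ends at $z_{n+1}$, and $\gamma'$ is a positive multiple of $\nabla\phi_n$. Thus $\gamma$ cannot return from $\{|x|>M\}$, and its height increases strictly in $\{y>T_n\}$. This proves the inclusion for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
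(i) The number $b_{n-1}$ does not depend on $x_n$. By Lemma~\ref{box}, $x_n\mapsto\theta_n$ has derivative $J_n\ge1/b_{n-1}$, so it maps $\mathbb R$ bijectively onto $\mathbb R$. All steps are smooth, which proves the first claim.

For the second claim, take $x_1=0$ and $x_2\to+\infty$. Then $w_3=\sqrt{(x_3+3i)^2+1}-x_2+o(1)$, so $-2x_2/\eta_3\to\Im\sqrt{(x_3+3i)^2+1}$. This limit is $\sqrt8$ at $x_3=0$ and is larger at $x_3=\pm1$. For large $x_2$, the continuous function $x_3\mapsto\eta_3$ is not monotone, and hence not injective.

(ii) By Lemma~\ref{box} and continuity, $\Re G_{n-1}$ increases along the line $y=T_{n-1}$. It vanishes at $z_{n-1}$. So $\arg G_{n-1}$ lies in $[0,\pi/2]$ to the right of $z_{n-1}$ and in $[\pi/2,\pi]$ to the left. The bounded harmonic function $2\arg G_{n-1}(z)-\arg(z-z_{n-1})$ on $\{y>T_{n-1}\}$ therefore takes values in $[0,\pi]$. With $\vartheta=\arg(p_n+i)$, we get $\vartheta/2\le\arg w_n\le(\vartheta+\pi)/2$. The cotangents of these two angles are $p_n\pm\sqrt{1+p_n^2}$, and $\eta_n=2\cot\arg w_n$.
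\end{proof}

\begin{lemma}\label{size}
For $n\ge1$, we have $\sqrt{T_n}\lesssim b_n\lesssim\sqrt{T_n}$ and $|U_n|\lesssim\sqrt{T_n}$. For $k\ge0$,
\begin{align}
\phi_k(x+iy)&\ge\tfrac12\sqrt{y(y-T_k)}&&\text{if }y\ge T_k+4L,\label{low}\\
\big|\Im\big[(G_k(z)+U_k)^2-z^2\big]\big|&\le2MT_k&&\text{on }\HH\setminus K_k.\label{sq}
\end{align}
\end{lemma}
\begin{proof}
The harmonic function in Eq.~\eqref{sq} is bounded and has boundary values $-2xy$. So Eq.~\eqref{sq} follows from Lemma~\ref{box} and the maximum principle.

Write $\sqrt{z^2+T_k^2}=\tilde\psi+i\psi$, with $\psi=0$ on $[0,iT_k]$. Then $\psi$ is subharmonic in $\HH$, $\tilde\psi\psi=xy$, and $\tilde\psi^2-\psi^2=x^2-y^2+T_k^2$. On $K_k$ the last expression is nonnegative, so $\psi^2\le|xy|\le MT_k$. The maximum principle gives $\phi_k\ge\psi-\sqrt{MT_k}$. For $y>T_k$, the inequality $\psi\le y$ gives $|\tilde\psi|\ge|x|$, and hence $\psi^2\ge y^2-T_k^2\ge y(y-T_k)$. This proves Eq.~\eqref{low}. Harnack's inequality in $\{y>T_{n-1}\}$ then gives
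\[
b_n\ge\frac{\phi_{n-1}(x_n+i(T_{n-1}+4L))}{4L}\ge\frac14\sqrt{T_n/L}.
\]

For the upper bound, let $\zeta$ be the exit point from $\HH\setminus K_{n-1}$ of a Brownian motion started at $z_n$. Since $y-\phi_{n-1}$ is bounded and harmonic, $b_n=\E(T_n-\Im\zeta)\le\E\min(T_n,|\zeta-z_n|)$. The Beurling estimate \cite[Sec.~3.8]{lawler} states that Brownian motion started within distance $\delta$ of the boundary of a simply connected domain travels distance $r$ before exiting with probability at most $C\sqrt{\delta/r}$. Here $\delta\le|z_n-z_{n-1}|\le2L$. Integration over $0<r<T_n$ gives $b_n\le C\sqrt{LT_n}$.

Finally, Eq.~\eqref{sq} with $k=n-1$ and $z=z_n$ gives $|U_n|b_n\le2MT_n$.
\end{proof}

It follows that $|\omega_n|\lesssim1$ and $\Im\omega_n\gtrsim1$ for $n\ge2$, and also for $n=1$ when $\lambda=0$. To bound a derivative of $Y_n$, it is therefore enough to bound that of $\log\omega_n$.

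\section{Contraction of the Linearized Zipper Algorithm}
Let a dot denote differentiation in a real parameter, and put $V_n=\dot G_n\circ G_n^{-1}$. Suppose that the points $z_n$ with $n>k$ are not varied. For such $n$ we have $\dot w_n=V_{n-1}(w_n)$. Differentiating $G_n^2=(G_{n-1}-w_n)(G_{n-1}-\bar w_n)$ gives
\begin{equation}\label{lin}
\frac{V_n(h_n(w))}{h_n(w)}=\frac12\left[\frac{V_{n-1}(w)-V_{n-1}(w_n)}{w-w_n}+\frac{V_{n-1}(w)-\overline{V_{n-1}(w_n)}}{w-\bar w_n}\right].
\end{equation}
This recursion is real-linear and annihilates real constants. It defines the variations $\dot w_n$ for any holomorphic $V_k$. Each of them depends continuously on finitely many values of $V_k$ in $\HH$.

We say that a finite real measure $\mu$ represents $V$ if $V(w)-\int(w-t)^{-1}\mu(dt)$ is a real constant. We write $\|\mu\|$ for total variation and take $\operatorname{sgn}0=1$.

\begin{lemma}\label{step}
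Suppose that the point mass $\delta_t$ represents $V_{n-1}$. Put $u=t-a_n$, $b=b_n$ and $r=\sqrt{u^2+b^2}$. Then $V_n$ is represented by
\[
\frac{u^2}{r^2}\,\delta_{r\operatorname{sgn}u}+\ell_n(u),\qquad
\ell_n(u)(d\zeta)=\frac{u\,\zeta\sqrt{b^2-\zeta^2}}{\pi r^2(r^2-\zeta^2)}\,\mathbf 1_{|\zeta|<b}\,d\zeta .
\]
Moreover,
\begin{equation}\label{ell}
\|\ell_n(u)\|\le\frac1{2\pi}\frac{b^2}{r^2},\qquad\|\ell_n(u)\|\le\frac{b^3}{r^3},\qquad\|\partial_u\ell_n(u)\|\le\frac{2b^3}{r^4}.
\end{equation}
\end{lemma}
\begin{proof}
Substituting $1/(w-t)$ in Eq.~\eqref{lin} gives
\begin{equation}\label{one}
V_n(\zeta)=\frac{u}{r^2}\,\frac{\zeta}{\sqrt{\zeta^2-b^2}-u}.
\end{equation}
This is zero if $u=0$. Otherwise it extends by reflection to $\mathbb C\setminus[-b,b]$. It has a real limit at infinity, is bounded near the cut, and has one pole, at $r\operatorname{sgn}u$, with residue $u^2/r^2$. On the cut, $-\pi^{-1}\Im V_n(\zeta+i0)$ is the stated density. Cauchy's formula gives the representation.

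The substitution $y=\sqrt{b^2-\zeta^2}$ gives
\[
\|\ell_n(u)\|=\frac{2|u|}{\pi r^2}\int_0^b\frac{y^2\,dy}{u^2+y^2}.
\]
The first bound follows from $2|u|y\le u^2+y^2$. The second follows from $y^2/(u^2+y^2)\le b^2/r^2$. For the third, use also that the $u$-derivative of $u/[r^2(u^2+y^2)]$ has modulus at most $3/[r^2(u^2+y^2)]$.
\end{proof}

A unit mass thus loses $b^2/r^2$ in one step, and at most $1/(2\pi)$ of this loss reappears on the new slit. To follow the surviving mass from a point $t_k=t$ at time $k$, define for $j>k$
\[
u_j=t_{j-1}-a_j,\quad r_j=\sqrt{u_j^2+b_j^2},\quad t_j=r_j\operatorname{sgn}u_j,\qquad W_{k,n}(t)=\prod_{k<j<n}\frac{u_j^2}{r_j^2}.
\]
Call a $C^1$ function $\Psi$ on $\mathbb R$, with complex or measure values, admissible at step $n$ if, with $r^2=u^2+b_n^2$,
\begin{equation}\label{adm}
\|\Psi(u)\|\lesssim\frac{b_n^3}{r^3},\qquad\|\Psi'(u)\|\lesssim\frac{b_n^3}{r^4},\qquad\|\Psi(u)+\Psi(-u)\|\lesssim\frac{b_n^4}{r^4}.
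\end{equation}
The function $\ell_n$ is admissible, because it is odd in $u$.

A second admissible function gives the variation of the code. Suppose that $\mu_{n-1}$ represents $V_{n-1}$. Then $\dot b_n/b_n=-\int r^{-2}d\mu_{n-1}$, and Eq.~\eqref{one} gives $\dot w_{n+1}/w_{n+1}$. Subtracting, we obtain
\begin{equation}\label{out}
\frac{\dot\omega_{n+1}}{\omega_{n+1}}=\frac1{b_n^2}\int\Theta_n(t-a_n)\,\mu_{n-1}(dt),\qquad\Theta_n(u)=\frac{b_n^2\,\tilde w}{r^2(\tilde w-u)},
\end{equation}
where $\tilde w=\sqrt{w_{n+1}^2-b_n^2}$. By Lemma~\ref{size}, $|\tilde w|\lesssim b_n$ and $\Im\tilde w\ge b_{n+1}\gtrsim b_n$. Hence $|\tilde w-u|\gtrsim r$, and $\Theta_n$ is admissible.

\begin{lemma}\label{esc}
Let $1\le k<n$, let $\Psi$ be admissible at step $n$, and put $\chi(t)=W_{k,n}(t)\Psi(u_n(t))$. On $[-b_k,b_k]$,
\[
\sup\|\chi\|+b_k\operatorname{Lip}\chi\lesssim(n-k)^{-5/2}.
\]
\end{lemma}
\begin{proof}
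Let $B=\max_{1\le j\le n}\max(|U_j|,b_j)$, so that $b_n\le B\lesssim b_n$. Put $y_j=t_j+U_j$ and $R_j=|y_j|+B$. Then
\[
u_j=y_{j-1}-U_j,\qquad y_j=y_{j-1}+(r_j-|u_j|)\operatorname{sgn}u_j,\qquad0<r_j-|u_j|\le B .
\]
Let $l$ be the first index in $[k,n]$ with $|y_l|>B$, or $l=n$ if there is none. In either case $B\le R_l\le3B$.

For $k<j\le l$ we have $r_j^2\le5B^2$, so
\[
u_j^2/r_j^2\le\beta_j:=\exp\big(-b_j^2/(5B^2)\big).
\]
For $j>l$, the numbers $u_j,y_{j-1},y_j$ have the same sign and $|y_j|>|y_{j-1}|>B$. Hence $R_{j-1}-|u_j|=R_j-r_j\ge0$, which gives
\begin{equation}\label{grow}
u_j^2/r_j^2\le\beta_j:=R_{j-1}^2/R_j^2,\qquad R_j^2\ge R_{j-1}^2+b_j^2 .
\end{equation}
Let $S'$ and $S''$ be the sums of $b_j^2/B^2$ over $k<j\le l$ and over $l<j\le n$. Lemma~\ref{size} gives $S'+S''\gtrsim n-k$. Also $R_n\le r_n+2B\lesssim r_n$. Therefore
\begin{equation}\label{prod}
\frac{b_n^3}{r_n^3}\prod_{k<j\le n}\beta_j\lesssim e^{-S'/5}\frac{B^5}{R_n^5}\le\frac{e^{-S'/5}}{(1+S'')^{5/2}}\lesssim(n-k)^{-5/2}.
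\end{equation}
Every $\beta_j$ is at least $1/4$. So Eq.~\eqref{prod} remains true if one or two factors are omitted. This bounds $\sup\|\chi\|$.

Each $u_j$ is strictly increasing in $t$, so there are only finitely many points at which some $u_j$ with $j<n$ vanishes. At these points $\chi$ is continuous, with value zero. Elsewhere it is differentiable, and $du_j/dt=P_j:=\prod_{k<i<j}|u_i|/r_i\le1$. Moreover,
\[
\left|\frac{d}{dt}\frac{u_j^2}{r_j^2}\right|\le\frac{2b_j^2}{r_j^3}P_j\le\frac4{b_j}(P_j-P_{j+1}).
\]
Since $b_j\gtrsim b_k$, the sum of these bounds over $j$ is $\lesssim1/b_k$. The product rule and Eqs.~\eqref{adm} and \eqref{prod} give $b_k\|\chi'\|\lesssim(n-k)^{-5/2}$.
\end{proof}

We next include the mass that reappears on later slits. The argument is a direct form of the principle that inversion preserves polynomial off-diagonal decay \cite{jaffard}.

\begin{lemma}\label{ren}
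Let $k\ge0$, let $\mu_k$ represent $V_k$, and put $\mathcal I_n[\Psi]=\int W_{k,n}(t)\Psi(u_n(t))\,\mu_k(dt)$. For $n>k$,
\[
b_n^2\left|\frac{\dot\omega_{n+1}}{\omega_{n+1}}\right|\lesssim|\mathcal I_n[\Theta_n]|+\sum_{k<j<n}(n-j)^{-5/2}\,\|\mathcal I_j[\ell_j]\| .
\]
\end{lemma}
\begin{proof}
For a measure $\nu$ on $[-b_j,b_j]$, put $\mathcal A_{n,j}\nu=\int W_{j,n}(t)\ell_n(u_n(t))\,\nu(dt)$, with the orbit started at time $j$. Let $\nu_n$ be the measure created on the new slit at step $n$. By Lemma~\ref{step} and linearity,
\begin{equation}\label{renew}
\nu_n=\mathcal I_n[\ell_n]+\sum_{k<j<n}\mathcal A_{n,j}\nu_j .
\end{equation}
Put $q=1/(2\pi)$. Since $W_{j,n}b_n^2/r_n^2=W_{j,n}-W_{j,n+1}$, Eq.~\eqref{ell} and Lemma~\ref{esc} give
\begin{equation}\label{two}
\sum_{n>j}\|\mathcal A_{n,j}\nu\|\le q\|\nu\|,\qquad\|\mathcal A_{n,j}\|\lesssim(n-j)^{-5/2}.
\end{equation}
Define $N_0(n,j)=\mathbf 1_{n=j}$ and
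\[
N_s(n,j)=\sup_{\|\nu\|\le1}\ \sum_{j=j_0<\cdots<j_s=n}\|\mathcal A_{j_s,j_{s-1}}\cdots\mathcal A_{j_1,j_0}\nu\| .
\]
With $m=n-j$, each chain has a link of length at least $m/s$. Fix its position $i$ and drop the condition $j_s=n$. By the first bound in Eq.~\eqref{two}, the other links contribute at most $q^{s-1}$. By the second, the long link contributes $\lesssim(s/m)^{3/2}$. Summing over $i$ gives $N_s(n,j)\lesssim s^{5/2}q^sm^{-3/2}$. Hence, for all $s\ge0$,
\begin{equation}\label{row}
\sum_{j\le n}N_s(n,j)\lesssim(s+1)^{5/2}q^s .
\end{equation}
Now repeat the estimate, keeping $j_s=n$. The links before the long one contribute at most $q^{i-1}$. For each value of $j_i$, the long link has norm $\lesssim(s/m)^{5/2}$. The remaining links, summed over $j_i$, are bounded by Eq.~\eqref{row} with $s-i$ in place of $s$. Thus $N_s(n,j)\lesssim s^6q^sm^{-5/2}$, which is summable in $s$. Iterating Eq.~\eqref{renew} gives
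\[
\|\nu_n\|\lesssim\sum_{k<j\le n}(n-j+1)^{-5/2}\,\|\mathcal I_j[\ell_j]\| .
\]
The measure $\mu_{n-1}$ is the sum of the surviving parts of $\mu_k$ and of the $\nu_j$ with $k<j<n$. In the integral in Eq.~\eqref{out}, the first contributes $\mathcal I_n[\Theta_n]$. By Lemma~\ref{esc}, each $\nu_j$ contributes $\lesssim(n-j)^{-5/2}\|\nu_j\|$. The convolution of two sequences of order $m^{-5/2}$ is of the same order, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $x_k$ as the parameter. The Schwarz--Pick lemma in $\{y>T_{k-1}\}$ gives $|\dot w_k|=|G_{k-1}'(z_k)|\le b_k$. Differentiating $h_k$ gives
\[
V_k(\zeta)=\frac{b_k\dot b_k-\dot a_k\sqrt{\zeta^2-b_k^2}}{\zeta}.
\]
Together with Lemma~\ref{size}, these formulas prove Eq.~\eqref{main} for $n=k$ and $n=k+1$.

The identity $\zeta-\sqrt{\zeta^2-b^2}=\pi^{-1}\int_{-b}^b\sqrt{b^2-t^2}\,(\zeta-t)^{-1}dt$ and partial fractions show that $V_k+\dot a_k$ is the pointwise limit, as $\varepsilon\to0$, of the Cauchy transforms of
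\[
\mu_k=b_k\dot b_k\,\delta_0+\frac{\dot a_k\sqrt{b_k^2-t^2}}{\pi t}\,\mathbf 1_{\varepsilon<|t|<b_k}\,dt .
\]
Pairing $t$ with $-t$ and using Lemma~\ref{esc}, we get, for admissible $\Psi$ and uniformly in $\varepsilon$,
\[
\|\mathcal I_n[\Psi]\|\le b_k^2\big(\sup\|\chi\|+b_k\operatorname{Lip}\chi\big)\lesssim b_k^2(n-k)^{-5/2}.
\]
Apply Lemma~\ref{ren}, use $b_k\lesssim b_n$, and let $\varepsilon\to0$. This proves Eq.~\eqref{main}.

For optimality, sum the identity $\Im G_j^2=\Im G_{j-1}^2-2a_j\phi_{j-1}$ over $j\le n$ at $z=z_n$. This gives $nx_n=\sum_{j\le n}a_j\phi_{j-1}(z_n)$. At the zero series, $G_j(z)=\sqrt{z^2+j^2}$ and $b_j^2=2j-1$. The differentials there satisfy
\[
dx_n=\sum_{j\le n}\frac{\sqrt{2j-1}\,\sqrt{n^2-(j-1)^2}}{2n}\,d\eta_j .
\]
For fixed $m=n-j$, the coefficient tends to $\sqrt{m+1}$. Inverting this triangular system gives $\partial\eta_n/\partial x_{n-m}\to\kappa_m$.

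It remains to find the asymptotics of $\kappa_m$. We have
\[
\frac{1-\zeta}{\mathcal K(\zeta)}=\sum_{m\ge0}(\sqrt{m+1}-\sqrt m)\zeta^m=\frac1{2\sqrt\pi}\int_0^\infty\frac{(1-e^{-t})\,t^{-3/2}}{1-\zeta e^{-t}}\,dt .
\]
The integral is positive for real $\zeta<1$, and its imaginary part has the sign of $\Im\zeta$. So $\mathcal K$ is analytic and nonzero on $\mathbb C\setminus[1,\infty)$. Also $\mathcal K(\zeta)=\zeta/\mathrm{Li}_{-1/2}(\zeta)$, and $\mathrm{Li}_{-1/2}(\zeta)\sim\Gamma(3/2)(1-\zeta)^{-3/2}$ as $\zeta\to1$ in this domain \cite[Theorem~VI.7]{fs}. The transfer theorem of singularity analysis \cite[Corollary~VI.1]{fs} gives
\[
\kappa_m\sim\frac{m^{-5/2}}{\Gamma(3/2)\Gamma(-3/2)}=\frac3{2\pi}m^{-5/2}.\qedhere
\]
\end{proof}

\section{Convergence to the Stationary Driving Force}
Besides the remote data, the code must forget its distance from the real axis.

\begin{lemma}\label{floor}
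For fixed $x_1,\ldots,x_m$ and $\lambda\ge m\ge2$, we have $|\partial_\lambda Y_m|\lesssim\lambda^{-2}$.
\end{lemma}
\begin{proof}
In the coordinate $\zeta=z-i\lambda$, the data points are fixed and $G_0=\sqrt{\zeta^2+2i\lambda\zeta}$. Hence $V_0(w)=(\lambda+i\sqrt{w^2-\lambda^2})/w$. This function is bounded, so its imaginary part is the Poisson integral of its boundary values. Up to a real constant, $V_0$ is therefore the limit, as $H\to\infty$, of the Cauchy transforms of
\[
\mu_0=-\pi^{-1}\sqrt{1-\lambda^2/t^2}\ \mathbf 1_{\lambda<|t|<H}\,dt .
\]
These transforms converge locally uniformly because the density is even and bounded.

Let $1\le n<m$ and $\chi(t)=W_{0,n}(t)\Psi(u_n(t))$, with $\Psi$ admissible. Define $B$ and $y_j$ as in Lemma~\ref{esc}, and put $S_j=b_1^2+\cdots+b_j^2$. Then $B\lesssim\sqrt\lambda$ and $S_n\lesssim\lambda^2$. We claim that
\begin{equation}\label{even}
\|\chi(t)+\chi(-t)\|\lesssim B^4/t^4\qquad(t>\lambda).
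\end{equation}
For $t\le4B$, this follows from $\|\chi\|\lesssim1$. For $t>4B$, the orbits of $\pm t$ satisfy Eq.~\eqref{grow} from the first step. The same computation gives $(|y_j|-B)^2\le(|y_{j-1}|-B)^2+b_j^2$. Hence $|y_j|$ is within $B$ of $\sqrt{t^2+S_j}$, so
\[
|u_j(\pm t)|\ge t/2,\qquad|u_j(t)+u_j(-t)|\le4B .
\]
It follows that $|W_{0,n}(t)-W_{0,n}(-t)|\le CBS_n/t^3\lesssim B/t$. The three bounds in Eq.~\eqref{adm} now give Eq.~\eqref{even}.

Integration gives $\|\mathcal I_n[\Psi]\|\lesssim1/\lambda$, uniformly in $H$. Apply Lemma~\ref{ren} with $k=0$ and $n=m-1$, and use $b_{m-1}^2\gtrsim\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
For a past $(x_0,x_{-1},\ldots)$ and $N\ge m\ge2$, let $F_m^N$ be the last code of the series $(0,\ldots,0,x_{-m+1},\ldots,x_0)$ of length $N$. Put $L_m=1+\max_{0\le j<m}|x_{-j}|$. By Lemma~\ref{floor}, the limit $F_m=\lim_NF_m^N$ exists, and
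\begin{equation}\label{c1}
|F_m^N-F_m|\le CL_m^C/N\qquad(N\ge2m).
\end{equation}
By Theorem~\ref{t2},
\begin{equation}\label{c2}
|F_{m+1}^N-F_m^N|\le CL_{m+1}^C\,|x_{-m}|\,m^{-5/2}\qquad(N>m),
\end{equation}
and the same bound holds for $F_{m+1}-F_m$. Define $F=\lim_mF_m$ where the limit exists, and $F=0$ elsewhere.

(i) Evaluate these functions on $(x_n,x_{n-1},\ldots)$, so that $Y_n=F_n^n$. For $n\ge4$ and $m=\lfloor n/2\rfloor$,
\[
|Y_n-Y_n^*|\le|F_n^n-F_m^n|+|F_m^n-F_m|+|F_m-F|\lesssim m^{-3/2}+n^{-1}.
\]
For $n<4$, use $|Y_n|+|Y_n^*|\lesssim1$. For optimality, let $x_n=1$ and let all earlier inputs vanish. Then $w_n^2=2n(-1+i)+2$. Its argument differs from the limit $3\pi/4$ by a quantity of exact order $1/n$, so $\eta_n-\eta_n^*$ has this order too.

(ii) Stationarity and finite moments give $\|L_m\|_\alpha=O(m^\varepsilon)$ for every $\alpha<\infty$ and $\varepsilon>0$. Thus $F_m\to F$ almost surely, $\|F-F_m\|_\alpha=O(m^{-3/2+\varepsilon})$, and the estimate in (i) holds in $L^\alpha$ with a loss of $n^\varepsilon$. The Borel--Cantelli lemma gives $Y_n-Y_n^*\to0$ almost surely. The last claim follows from the ergodic theorem for $(Y_n^*)$.

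(iii) Approximate both $Y_m^*$ and its primed version by $F_{m^2}$. The $L^2$ error is $O(m^{-3+\varepsilon})$. Applying Theorem~\ref{t2} to the approximations, followed by H\"older's inequality, gives
\[
\Delta_m:=\|Y_m^*-(Y_m^*)'\|_2\le O(m^{-3+\varepsilon})+O(m^\varepsilon)\sum_{j=0}^m\frac{\|x_j-x_j'\|_4}{(m-j+1)^{5/2}}=O(m^{-5/2+\varepsilon}).
\]
For bounded input, $\varepsilon=0$. Expand $f(Y_n^*)$ into martingale differences along the filtration of $(\xi_j)$. The difference at time $n-j$ has $L^2$ norm at most $\Delta_j\operatorname{Lip}f$. By orthogonality, the covariance has modulus at most $(\operatorname{Lip}f)^2\sum_j\Delta_j\Delta_{j+m}$, which is of the stated order.

A square-integrable causal function of an i.i.d.\ sequence satisfies the CLT if its $L^2$ dependence measure is summable \cite{wu}. This applies to $f(Y_n^*)$. By (ii), replacing $Y_n^*$ with $Y_n$ changes the sum by $O(N^\varepsilon)$ in $L^1$, which does not affect the limit.
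\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
By scale invariance, $F_m^N$ is obtained by applying $m$ zipper steps to the points $\sqrt{i\zeta_j+\zeta_j^2/(2\lambda)}$, where $\zeta_j=x_{j-m}+ij$ and $\lambda=N-m$. It is therefore smooth in the inputs and $1/\lambda$ jointly near zero. By Theorem~\ref{t2}, the $\eta$-component of $F_m(\varepsilon x)/\varepsilon$ tends to $\sum_{j<m}\kappa_jx_{-j}$. It is bounded by $CL_m^C$ for $|\varepsilon|\le1$, so it also converges in $L^2$. By Eq.~\eqref{c2}, $(F-F_m)(\varepsilon x)/\varepsilon$ tends to zero in $L^2$ as $m\to\infty$, uniformly in $0<|\varepsilon|\le1$. This proves Eq.~\eqref{weak}.

A Gaussian input gives a Gaussian limit. Conversely, on the unit circle $\mathcal K$ vanishes only at $1$. By ergodicity, the spectral measure of $x_n-\E x_n$ has no atom there. Hence $x_n-\E x_n$ lies in the closed linear span of the limit process. If that process is Gaussian, so is the input.

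For i.i.d.\ input, the spectral density of the limit is proportional to $|\mathcal K(e^{i\vartheta})|^2$, which is asymptotic to $(4/\pi)|\vartheta|^3$ as $\vartheta\to0$. It is not of class $C^3$, so $\sum m^3|c_m|=\infty$.
\end{proof}

\section{Decoding and Consistency of the Regression}
Theorem~\ref{t1} inverts the code using the whole record. For learning, we need a decoder that uses a fixed window and does not depend on $n$. Here $\lambda=0$.

\begin{lemma}\label{dec}
There are continuous functions $\mathcal D_d:\HH^d\to\mathbb C$ such that, for $n>d\ge2$,
\[
\left|\mathcal D_d(\omega_{n-d+1},\ldots,\omega_n)-\frac{p_n+i}{|p_n+i|}\right|\lesssim d^{-1/2}.
\]
\end{lemma}
\begin{proof}
Put $k=n-d$. The window determines $w_j/b_k=\omega_j\prod_{k<l<j}\Im\omega_l$ for $k<j\le n$. Let $\zeta_j=G_k(z_j)=h_{k+1}^{-1}\circ\cdots\circ h_{j-1}^{-1}(w_j)$. Then $Q=(\zeta_n^2-\zeta_{n-1}^2)/b_k^2$ is a continuous function of the window. It does not vanish, since $\zeta_n$ and $\zeta_{n-1}$ are distinct points of $\HH$. Set $\mathcal D_d=-iQ/|Q|$.

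The claim is trivial for $d<8L$. Otherwise Eq.~\eqref{low} shows that $\Im\zeta_{n-1}$ and $\Im\zeta_n$ are at least $\sqrt{nd}/4$. By Eq.~\eqref{sq}, the function $G_k^{-1}(\zeta)^2-(\zeta+U_k)^2$ has imaginary part bounded by $2Mk$ on $\HH$. Its derivative is therefore bounded by $CMk/\Im\zeta$. Integrating from $\zeta_{n-1}$ to $\zeta_n$ and using $|U_k|\lesssim\sqrt n$, we obtain
\[
z_n^2-z_{n-1}^2=(\zeta_n-\zeta_{n-1})(\zeta_n+\zeta_{n-1}+e),\qquad|e|\lesssim\sqrt n .
\]
The right side is $b_k^2Q$ up to a relative error $\lesssim d^{-1/2}$. The left side is $2in(p_n+i)$ up to a relative error $\lesssim1/n$. Comparing arguments proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
Apply Lemma~\ref{dec} to a record that starts at time $-N$, and let $N\to\infty$. The codes stay in a compact subset of $\HH$ and converge by Theorem~\ref{t3}(i). So the lemma also holds for $(\omega_n^*)$, with $p_n=x_n-x_{n-1}$. Letting $d\to\infty$ shows that every increment $x_j-x_{j-1}$ with $j\le0$ is measurable with respect to $\mathcal G=\sigma(\omega_0^*,\omega_{-1}^*,\ldots)$. By the ergodic theorem,
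\[
x_j=\E x_0+\lim_{m\to\infty}\frac1m\sum_{l=1}^m(x_j-x_{j-l}).
\]
Hence $x_j$ is also $\mathcal G$-measurable, up to null sets.

Put $\bar x_{n+1}=\E[x_{n+1}\mid x_n,x_{n-1},\ldots]$, so that $\bar x_1\in L^2(\mathcal G)$. Let $\Phi_n^*$ be the feature vector formed from $\omega^*$. The $\omega_j^*$ are bounded, so polynomials in their real and imaginary parts are dense in $L^2(\mathcal G)$. Therefore
\[
e_d:=\min_c\E\big(x_1-c^{\mathsf T}\Phi_0^*\big)^2\longrightarrow e_*\qquad(d\to\infty).
\]
For bounded features and responses, the cumulative square loss of Eq.~\eqref{pred} exceeds that of any fixed linear predictor $c^{\mathsf T}\Phi_n$ by at most $|c|^2+O(\log N)$ \cite[Theorem~11.8]{cbl}. Take a minimizing $c$. Theorem~\ref{t3}(i) gives $\Phi_n-\Phi_n^*=O(1/n)$. By the ergodic theorem, the upper limit of the average loss is then at most $e_d$, almost surely.

For the lower bound, truncate $\hat x_n$ to $[-M,M]$, which does not increase the loss. Then
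\[
(x_n-\hat x_n)^2\ge(x_n-\bar x_n)^2+2(x_n-\bar x_n)(\bar x_n-\hat x_n).
\]
The average of the first term tends to $e_*$. The second term is a bounded martingale difference, so its average tends to zero almost surely.
\end{proof}

\end{document}
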